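\documentclass[pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Many big jumps: generalized L\'evy walks beyond the single-jump front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a generalized L\'evy walk, a step of duration $t$ has length $t^\nu$, and the durations have a power-law tail of index $\alpha$. The single big jump principle describes displacements of order $T^\nu$ at time $T$. For $\alpha>1$, $1/2<\nu<1$ and steps that do not run ahead of the curve $t^\nu$, larger displacements were expected to be exponentially rare. We prove that they are not. The tail has infinitely many fronts, at $k^{1-\nu}T^\nu$, and between consecutive fronts it decays as $T^{-k(\alpha-1)}$, with an amplitude that we compute in any dimension. In one dimension we then find the tail, with vanishing relative error, in the whole range $T^\nu\ll R\ll T$. The number of big jumps stays locked to at most two values until it reaches the order $\ln^2T$. From there on, the tail is a saddle-point expression multiplied by a theta function. We also obtain the decay exponent and its constant in the regimes where the single big jump gives no prediction.
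\end{abstract}

\maketitle

\section*{Introduction}

When the increments of a process are heavy tailed, a large fluctuation is usually the work of one of them. This big jump principle is a theorem for sums of subexponential variables \cite{Foss}, and it has become a practical method for computing tails in models of anomalous transport \cite{VBB19}. L\'evy walks \cite{Zaburdaev} are a demanding test of the method, because a long jump uses up part of the observation time. Their tails are described by non-normalizable densities that end at a front \cite{Rebenshtok,Aghion}.

The generalized L\'evy walk \cite{Albers,Bothe} has three exponents: $\alpha$ for the durations, $\nu$ for the step lengths, and $\eta$ for the motion inside a step. Vezzani, Barkai and Burioni \cite{VBB20} computed its tail by a heuristic single-jump argument. For $\alpha>1$ and $\nu>1/2$ they found a scaling function of $R/T^\nu$, which vanishes for $R>T^\nu$ when $\eta\ge\nu$. They noted that for $\nu<1$ several steps can carry the walker further, and argued that such events are exponentially suppressed. They also identified regimes where their formula does not apply, and left open both a rigorous derivation and the extension to higher dimensions. Later work treats ergodic properties \cite{Albers22}, the matching of bulk and tail \cite{Giberti}, and corrections to the single-jump approximation \cite{Bassanoni,Burov}. To our knowledge, the region beyond the front has not been computed.

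Our starting point is that, for $\nu<1$, two steps of duration $T/2$ go further than one step of duration $T$, and cost only one more power of $T$. The idea that a rare event uses the smallest sufficient number of big jumps is due to earlier work, notably Rhee, Blanchet and Zwart \cite{Rhee} for L\'evy processes, and Kerriou and M\"orters \cite{Kerriou} for truncated sums. There the number of jumps is fixed. The case of a growing number is raised, for truncated sums, in \cite{Berger}. For renewal-reward processes, Zamparo obtained a precise one-jump result \cite{Zamparo1} and large deviation principles at fixed velocity $R/T$ \cite{Zamparo2}, and Chi \cite{Chi} obtained exact asymptotics near a fixed positive velocity. The range between $T^\nu$ and $T$ lies outside these results. In it the number of jumps diverges, and their size is set by the time they have to share.

We first prove a $k$-jump formula for every $k$ and every dimension. The case $k=1$ is the scaling form of \cite{VBB20}, and the case $k=2$ disproves exponential suppression. We then obtain our main result, the exact asymptotics for all $T^\nu\ll R\ll T$. Finally, we treat the regimes that had no prediction.

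The Results section has four parts: the model, the fronts, the many-jump range, and the remaining regimes. The Methods section develops the local limit theorem on which the main result rests. The Supplementary Information (SI) contains the proofs of the three theorems.

\section*{Results}

\subsubsection{Generalized L\'evy walks: the reach of $k$ jumps}

We set the velocity constant and the minimal duration to one. The durations $t_i$ are independent, with density $\alpha t^{-1-\alpha}$ on $t\ge1$. The directions $\sigma_i=\pm1$ are independent fair signs. Step $i$ starts at $T_i=t_1+\dots+t_{i-1}$, and the position is
\begin{equation}
X(T)=\sum_i\sigma_i\,g(t_i,T-T_i),\qquad g(t,a)=t^{\nu-\eta}\min(a_+,t)^\eta ,
\end{equation}
with $\nu,\eta>0$ and $a_+=\max(a,0)$. We study $\bar P(R,T)=\Prob(X(T)>R)$. The distance from the origin has tail $2\bar P$. We write $\mu=\E t=\alpha/(\alpha-1)$ when $\alpha>1$, and $\sim$ means that the ratio tends to one.

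Call $a_i=\min((T-T_i)_+,t_i)$ the \emph{age} of step $i$. The ages add up to $T$. If $\eta\ge\nu$, step $i$ has covered at most $a_i^\nu$. If also $\nu<1$, concavity shows that
\begin{equation}
\text{any $k$ steps cover at most }x_kT^\nu,\qquad x_k=k^{1-\nu}.
\label{reach}
\end{equation}
We set $x_0=0$. The natural variables are
\begin{equation}
\kappa=(R/T^\nu)^{1/(1-\nu)},\qquad \tau=T/\kappa ,
\end{equation}
since $\kappa$ steps of duration $\tau$ arrive exactly at $R$ at time $T$.

\subsubsection{Finitely many big jumps: a hierarchy of fronts}

In the first theorem the $\sigma_i$ may be independent unit vectors in $\mathbb R^d$ with any common symmetric law. Let $\lambda_0(du)=\alpha u^{-1-\alpha}du$ on $(0,\infty)$.

\begin{theorem}
Let $\alpha>1$ and $\nu>1/2$. Let either $k=1$ and $\eta>0$, or $k\ge2$, $\nu<1$ and $\eta\ge\nu$. Let $f$ be bounded and continuous, and zero on $|y|\le x_{k-1}+\delta$ for some $\delta>0$. Then, as $T\to\infty$,
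\begin{equation}
(\mu T^{\alpha-1})^k\,\E f\Big(\frac{X(T)}{T^\nu}\Big)\to
\int\limits_{0<w_1<\dots<w_k<1}\!\!\!dw\int\prod_{j=1}^k\lambda_0(du_j)\;
\E f\Big(\sum_{j=1}^k\sigma_j\,g\big(u_j,1-w_j-\textstyle\sum_{i<j}u_i\big)\Big).
\label{T1}
\end{equation}
\end{theorem}

In one dimension, with $\nu<1$ and $\eta\ge\nu$, this gives
\begin{equation}
\bar P(xT^\nu,T)\sim\frac{\Phi_k(x)}{(\mu T^{\alpha-1})^k}\qquad\text{for }x_{k-1}<x<x_k ,
\label{hier}
\end{equation}
with the strictly positive amplitude
\begin{align}
\Phi_k(x)=2^{-k}\int\prod_{j=1}^k\lambda_0(du_j)\Big[&\frac{(1-\sum_{j\le k}u_j)_+^k}{k!}\,\mathbf 1\Big\{\sum_{j\le k}u_j^\nu>x\Big\}\nonumber\\
&+\int_0^{u_k}\!da\,\frac{(1-a-\sum_{j<k}u_j)_+^{k-1}}{(k-1)!}\,\mathbf 1\Big\{\sum_{j<k}u_j^\nu+u_k^{\nu-\eta}a^\eta>x\Big\}\Big].
\label{Phi}
\end{align}
In the first term the last big jump is complete, and in the second it is still running. As $x\uparrow x_k$, $\Phi_k$ vanishes as $(x_k-x)^{(3k+1)/2}$ if $\eta>\nu$, and as $(x_k-x)^{(3k-1)/2}$ if $\eta=\nu$.

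For $k=1$ the two terms are the two processes of \cite{VBB20}, so Theorem 1 proves their Eq.~(8) in integrated form. For $k\ge2$ it corrects their picture. With the parameters of their Fig.~3(a), namely $\alpha=1.6$, $\nu=0.7$ and $\eta=3$, the probability of exceeding $xT^\nu$ decays only as $T^{-1.2}$ for $1<x<2^{0.3}$.

\subsubsection{Many big jumps: locking and unlocking}

We now let $\kappa$ diverge. Set
\begin{equation}
\beta=\frac{1-\nu}{\nu},\qquad \Lambda=(\alpha-1)\ln\tau+\tfrac32\ln\ln\tau,\qquad
\omega(L)=\begin{cases}\eta/(\eta-\nu)&\eta>\nu,\\ L/\alpha&\eta=\nu.\end{cases}
\end{equation}
For integers $k\le\kappa$ put $V_k=0$ and $L_k=\infty$. For $k>\kappa$ put
\begin{equation}
V_k=\frac{\omega(L_k)}{\pi k}\sqrt{\frac{1-\nu}{6L_k}}
\left[C_0\Big(\frac kT\Big)^{\alpha-1}\Big(\frac e{L_k}\Big)^{3/2}e^{c_*/L_k}\right]^k,
\qquad L_k=\frac{3\nu}{2\,[1-(\kappa/k)^{1-\nu}]},
\label{Vk}
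\end{equation}
where
\begin{equation}
C_0=(\alpha-1)\sqrt{\frac{\pi}{2(1-\nu)}},\qquad
c_*=\frac{12\alpha(3-2\nu)-10+43\nu-25\nu^2}{24(1-\nu)} .
\end{equation}

For $\theta>0$ let $s(\theta)>0$ be the unique root of
\begin{equation}
\E\big[\cosh(\theta t^\nu)e^{-st}\big]=1 ,
\label{root}
\end{equation}
and let $I(v)=\sup_{\theta>0}[\theta v-s(\theta)]$. Let $\Q$ be the law of one step reweighted by $e^{\theta\sigma t^\nu-s(\theta)t}$. At the value of $\theta$ for which $s'(\theta)=R/T$, define $k_*=T\,\Q(t>\tau/2)/\E_\Q t$.

\begin{theorem}
Let $d=1$, $\alpha>1$, $1/2<\nu<1$ and $\eta\ge\nu$. Let $T,R\to\infty$ with $R/T^\nu\to\infty$ and $R/T\to0$.

(a) If $\kappa/\Lambda^2\to0$, then
\begin{equation}
\bar P(R,T)\sim V_n+V_{n+1},\qquad n=\Big\lfloor\kappa+\frac{3\kappa}{2\Lambda}\Big\rfloor .
\label{T2a}
\end{equation}

(b) If $\liminf\kappa/\Lambda^2>0$, then
\begin{equation}
\bar P(R,T)\sim\frac{(1-\nu)\,\omega(\Lambda/\beta)}{\sqrt{2\pi\nu\kappa\Lambda^3}}\;e^{-TI(R/T)}
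\Big[1+2\sum_{j\ge1}e^{-3\pi^2j^2\kappa/\Lambda^2}\cos(2\pi jk_*)\Big].
\label{T2b}
\end{equation}

In both cases
\begin{equation}
\ln\bar P(R,T)\sim-\frac{\alpha-1}{1-\nu}\Big(\frac R{T^\nu}\Big)^{1/(1-\nu)}\ln\frac TR .
\label{T2c}
\end{equation}
\end{theorem}

Every sequence in this range has a subsequence of type (a) or (b). The theorem therefore covers the entire range, including the fronts of high order.

The proof also identifies the trajectories. In case (a), conditionally on $X(T)>R$, the number of big jumps is $n$ or $n+1$ with probability tending to one. In case (b) it has asymptotically the discrete Gaussian weights $\exp[-\Lambda^2(k-k_*)^2/3\kappa]$, with $k_*\sim\kappa$. The bracket in (\ref{T2b}) is a Jacobi theta function, and it records that the number of jumps is an integer. It tends to one when $\kappa\gg\Lambda^2$, that is, for $R\gg T^\nu(\ln T)^{2(1-\nu)}$. When $\kappa$ is of order $\Lambda^2$ it oscillates by a finite factor, so that a smooth saddle-point formula fails.

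\subsubsection{The regimes without a single big jump}

For $\eta\ge\nu$ the formula of \cite{VBB20} gives no prediction if $\alpha<1$ or $\nu<1/2$. If $\alpha<1$ and $\nu\ge1$, then $|X(T)|\le T^\nu$ and there is no tail beyond the bulk scale. For $\nu<1$ define $(p,s_0)$ as follows.
\begin{itemize}
\item[(i)] If $\alpha>1$ and $\nu\le1/2$, then $p=2$ and $s_0=\E t^{2\nu}/2\mu$.
\item[(ii)] If $\alpha<1$ and $\nu<\alpha/2$, then $p=2/\alpha$ and $s_0=[\E t^{2\nu}/2\Gamma(1-\alpha)]^{1/\alpha}$.
\item[(iii)] If $\alpha<1$ and $\alpha/2<\nu<1$, then $p=1/\nu$, and $s_0>0$ is the unique root of $\int_0^\infty[\cosh(u^\nu)e^{-s_0u}-1]\lambda_0(du)=0$.
\end{itemize}
In each case $\ell(T)=T^{1/p}$ is the bulk scaling length.

\begin{theorem}
Let $d=1$ and $\eta\ge\nu$. In cases (i)--(iii), if $R/\ell(T)\to\infty$ and $R/T\to0$, then
\begin{equation}
\ln\bar P(R,T)\sim-(p-1)s_0\Big(\frac R{ps_0\,\ell(T)}\Big)^{p/(p-1)}.
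\end{equation}
\end{theorem}

Cases (i) and (ii) have the forms expected from the Gaussian and subdiffusive bulks; see \cite{Borovkov} for the general theory of compound renewal processes. Case (iii) has the same power of $R/T^\nu$ as (\ref{T2c}), without the logarithm. Table I collects the results.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Exponents & Range & Tail $\bar P(R,T)$\\ \hline
$\alpha>1$, $1/2<\nu<1$ & $x_{k-1}<R/T^\nu<x_k$ & $\Phi_k(R/T^\nu)\,(\mu T^{\alpha-1})^{-k}$\\
 & $1\ll\kappa\ll\ln^2T$ & $V_n+V_{n+1}$\\
 & $\ln^2T\lesssim\kappa\ll T$ & Eq.~(\ref{T2b})\\ \hline
$\alpha>1$, $\nu\le1/2$ & $T^{1/2}\ll R\ll T$ & $-\ln\bar P\propto R^2/T$\\ \hline
$\alpha<1$, $\nu<\alpha/2$ & $T^{\alpha/2}\ll R\ll T$ & $-\ln\bar P\propto(R/T^{\alpha/2})^{2/(2-\alpha)}$\\ \hline
$\alpha<1$, $\alpha/2<\nu<1$ & $T^\nu\ll R\ll T$ & $-\ln\bar P\propto(R/T^\nu)^{1/(1-\nu)}$\\ \hline
\end{tabular}
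\caption{The tail for $\eta\ge\nu$ and $\nu<1$. In \cite{VBB20} only the case $k=1$ of the first line was computed.}
\end{table}

\section*{Discussion}

The front of the single-jump scaling function is the first of infinitely many. At each front the mechanism gains one jump and the probability loses a factor $T^{\alpha-1}$. Decay faster than every power of $T$ sets in only when the number of jumps diverges. Equation (\ref{T2c}) says that each of the $\kappa$ jumps then costs a factor $\tau^{1-\alpha}$. The motion inside a step, which shapes the first amplitude, survives at large $\kappa$ only through the prefactor $\omega$.

Our statements concern tail probabilities, not pointwise densities. They do not resolve the shrinking boundary layer around a front of fixed order, the ballistic scale $R\propto T$, or the borderline cases $\alpha=1$ and $\alpha=2\nu<1$. We add nothing to the pure power-law tails of Eqs.~(9) and (10) of \cite{VBB20}. The small parameters in Theorem 2 include $1/\ln\tau$, so convergence should be slow. The second front is the natural target for a numerical or experimental test.

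\section*{Methods}

We work under the hypotheses of Theorem 2, so that $\kappa,\tau\to\infty$. We use exponential tilting and a local limit theorem, as in the method of Bahadur and Rao \cite{BR}. The tilted law of a single step degenerates as $R/T\to0$, so we group the steps into blocks that contain one long step each. The letters $c,C$ denote positive constants independent of $T$, $R$ and $k$.

Fix $1<q<\min(\alpha,2\nu)$ and put $\gamma=(q-1)/5$. Fix a large constant $K$. Then fix $\epsilon>0$ with $4K\epsilon^\nu\le\gamma$ and $(2\epsilon)^{1-\nu}\le\nu/3$. Given $b\le\epsilon\tau$, a step is called
\begin{itemize}
\item \emph{long} if $\sigma=+1$ and its age is in $(\epsilon\tau,\tau/\epsilon]$;
\item \emph{forbidden} if $\sigma=+1$ and its age is in $(b,\epsilon\tau]$;
\item \emph{ordinary} otherwise.
\end{itemize}
Let $N$ be the number of long steps, and let
\[
\Pi_k(b)=\Prob(N=k,\ \text{no step is forbidden},\ X(T)>R).
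\]
Then $\bar P=\sum_k\Pi_k(\epsilon\tau)$.

We parametrize the tilt by $s=L/h$ and $\theta=L/(\nu h^\nu)$. For $t=hu$,
\begin{equation}
\theta t^\nu-st=\beta L-L\psi(u),\qquad \psi(u)=u-u^\nu/\nu+\beta .
\end{equation}
Here $\psi\ge0$, $\psi(1)=\psi'(1)=0$ and $\psi''(u)=(1-\nu)u^{\nu-2}$. A sequence of triples $(b,h,L)$ is \emph{admissible} if
\begin{equation}
h/\tau\to1,\qquad L\to\infty,\qquad L\le\tau^\gamma,\qquad \tau^{1-2\gamma}\le b\le\epsilon\tau,\qquad \theta b^\nu\le\gamma\ln\tau .
\end{equation}
Given the first three conditions, $b=\tau L^{-1/\nu}$ is always admissible, and $b=\epsilon\tau$ is admissible when $L\le K\ln\tau$.

Completed steps carry the measure $\Prob(d\sigma,dt)$. The unfinished step, of age $a$, carries the measure $\mathbf 1\{t>a\}\,da\,\Prob(d\sigma,dt)$. We weight a step of age $a$ and displacement $y$ by $e^{\theta y-sa}$. Let $A$ and $B$ be the total weights of the ordinary and the long completed steps. Let $H_0$ and $H_1$ be the corresponding weights for the unfinished step.

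A \emph{gap} is a string, possibly empty, of ordinary completed steps. A \emph{block} is a gap followed by a long completed step, and it has weight $\rho=B/(1-A)$. A trajectory counted in $\Pi_k(b)$ has one of two forms:
\begin{itemize}
\item $k$ blocks, a gap, and an ordinary unfinished step;
\item $k-1$ blocks, a gap, and a long unfinished step.
\end{itemize}
For $k\ge1$ the two forms have total weight $Z\rho^k$, where $Z=H_0/(1-A)+H_1/B$. Normalizing the weights gives a mixture of two laws, under each of which the pieces are independent. Let $F_k$ be the joint density of the total age and the total displacement under this mixture. Fubini's theorem gives
\begin{equation}
\Pi_k(b)=Z\rho^k\int_R^\infty e^{sT-\theta y}F_k(T,y)\,dy .
\label{exact}
\end{equation}
We use this only for large $k$, where $F_k$ is bounded and continuous by Lemma 1(iii), so it holds for every $T$.

To a piece with age $a$, displacement $y$ and $j$ long steps we attach the additive coordinates
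\begin{equation}
G=\sqrt{(1-\nu)L}\,(a/h-j),\qquad W=sa-\theta y+j\beta L .
\label{GW}
\end{equation}
We also set
\[
c_1=\frac{12(1+\alpha)(\alpha+\nu)+(2-\nu)(1-2\nu)}{24(1-\nu)},\qquad m=\frac{1-\alpha-3\nu/2}{1-\nu}.
\]

\begin{lemma}
For admissible triples the following hold.

(i) $1-A=\mu s\,[1+O(\tau^{-\gamma})]$, $Z\sim\omega(L)/s$, and
\begin{equation}
\rho=C_0h^{1-\alpha}L^{-3/2}e^{\beta L}\big[1+c_1/L+O(L^{-2}+\tau^{-\gamma})\big].
\label{rho}
\end{equation}

(ii) Every kind of piece satisfies $\E e^{c(|G|+|W|)}\le C$. For a block, $(G,W)$ converges in law to $(\xi,\mathcal E+\xi^2/2)$, where $\xi$ is standard normal and $\mathcal E$ is an independent unit exponential. A block has mean age $h[1+m/L+O(L^{-2})]$ and $\E W=3/2+O(1/L)$.

(iii) For a long completed step, the characteristic function of $(G,W)$ is bounded in modulus by $C|\zeta|^{-1/4}$, $\zeta\in\mathbb R^2$.
\end{lemma}

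\emph{Proof. Ordinary steps.} Let $\theta',s'$ be complex, with $|\theta'-\theta|\le\theta/2$ and $|s'-s|\le s/2$. An ordinary step of age larger than $b$ has either $\sigma=-1$ or age larger than $\tau/\epsilon$. By the choice of $\epsilon$, its weight at $(\theta',s')$ has modulus at most one. We also have $|\cosh z-1|\le|z|^2e^{|z|}$, $\E[t^{2\nu};t\le\tau]\le C\tau^{2\nu-q}$ and $\E e^{-s't}=1-\mu s'+O(|s'|^q)$. Hence
\[
A(\theta',s')=1-\mu s'+O\big(b^{-q}+\theta^2\tau^{3\gamma/2}\tau^{2\nu-q}+s^q\big)=1-\mu s'+O(\tau^{-1-\gamma}).
\]
Summing the geometric series, a gap satisfies
\[
\E e^{\zeta_1sa+\zeta_2\theta y}=\frac{1+O(\tau^{-\gamma})}{1-\zeta_1},\qquad |\zeta_1|,|\zeta_2|\le\tfrac12 .
\]
So its $(G,W)$ has bounded exponential moments and tends to $(0,\mathcal E)$. By Cauchy's formula, $\E[sa]=1+O(\tau^{-\gamma})$ and $\E[\theta y]=O(\tau^{-\gamma})$.

For the unfinished step and real $(\theta',s')$, the same bounds and $g(t,a)\le a^\nu$ give
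\[
H_0(\theta',s')=\int_0^b e^{-s'a}\,\Prob(t>a)\,da+O(b^{1-\alpha}+\tau^{1+4\gamma-q})\to\mu .
\]
This also bounds its exponential moments.

\emph{Long steps.} We have $B=\frac\alpha2h^{-\alpha}e^{\beta L}\int u^{-1-\alpha}e^{-L\psi(u)}du$. The integral runs over an interval that lies in $[\epsilon/2,2/\epsilon]$ and contains a fixed neighbourhood of $1$. Laplace's method gives
\[
\int u^{-1-\alpha}e^{-L\psi}du=\sqrt{\frac{2\pi}{(1-\nu)L}}\Big[1+\frac{c_1}L+O(L^{-2})\Big].
\]
Under the normalized weight it also gives
\[
\E u=1-\frac{\alpha+\nu/2}{(1-\nu)L}+O(L^{-2}),\qquad \E[L\psi(u)]=\tfrac12+O(1/L),
\]
and $(G,W)=(\sqrt{(1-\nu)L}(u-1),L\psi(u))\to(\xi,\xi^2/2)$ in law. Adding a gap yields (\ref{rho}) and the stated limit and means.

For a long unfinished step write $a=hu$ and $t=ar$. Then $W=L\psi(u)+(L/\nu)u^\nu(1-r^{\nu-\eta})$, and
\[
H_1=\tfrac12h^{1-\alpha}e^{\beta L}\int u^{-\alpha}du\int_1^\infty\alpha r^{-1-\alpha}e^{-W}dr .
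\]
The inner integral equals $e^{-L\psi(u)}$ if $\eta=\nu$. If $\eta>\nu$, it is asymptotic to $e^{-L\psi(u)}\alpha\nu/[(\eta-\nu)Lu^\nu]$, uniformly in $u$. So $H_1/B\sim L/(\alpha s)$ in the first case and $H_1/B\sim\nu/[(\eta-\nu)s]$ in the second. This gives $Z\sim\omega(L)/s$. For both kinds of long step, replacing $L$ by $L/2$ in these integrals shows that $\E e^{W/2}\le C$, and we have $G^2\le CW$.

\emph{Part (iii).} For a long completed step $W=w(G)$, with $c\le w''\le C$ and $|w'(v)|\le C|v|$. The density $\pi$ of $G$ satisfies $\pi(v)\le Ce^{-cv^2}$ and $|\pi'(v)|\le C(1+|v|)\pi(v)$ on its support. So it has bounded variation. Let $|\zeta|\ge2$. If $|\zeta_2|\ge|\zeta|^{1/2}$, van der Corput's second-derivative estimate \cite{Stein} bounds $\int e^{i\zeta_1v+i\zeta_2w(v)}\pi(v)dv$ by $C|\zeta_2|^{-1/2}$. Otherwise, one integration by parts on $e^{i\zeta_1v}$ bounds it by $C(1+|\zeta_2|)/|\zeta_1|\le C|\zeta|^{-1/2}$. $\square$

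Let $\Omega_k=e^{sT-\theta R}\rho^k$. Let $z_k\in\mathbb R^2$ be the value of (\ref{GW}) at $(a,y,j)=(T,R,k)$, minus $k$ times the mean of $(G,W)$ for one block.

\begin{lemma}
For admissible triples the following hold.

(i) $\Pi_k(b)\le\tau^2\Omega_k$ for all $k\ge0$.

(ii) Uniformly in $k\ge\kappa/2$,
\[
\Pi_k(b)=\Omega_k\,\frac{\omega(L)}{\pi k}\sqrt{\frac{1-\nu}{6L}}\;\varphi_k ,
\]
where
\[
\varphi_k=e^{-z_{k,1}^2/2k-z_{k,2}^2/3k}+o(1),\qquad \varphi_k\le Ce^{-c\min(|z_k|^2/k,\,|z_k|)}.
\]

(iii) For $1\le b'<b$ and $k\ge\kappa/2$, we have $\Pi_k(b)-\Pi_k(b')\le CL\,\Omega_k\,k\tau\,b'^{-\alpha}e^{\theta b^\nu}$.
\end{lemma}

\emph{Proof.} (i) Bound the indicator of $X(T)>R$ by $e^{\theta(X(T)-R)}$. As densities in $a$, the weights of the ordinary and the long unfinished step are at most $\tau^\gamma$ and $(\epsilon\tau)^{-\alpha}e^{\beta L}\le C\sqrt LB$. Summing over the completed steps gives $\Pi_k(b)\le\Omega_k[\tau^\gamma/(1-A)+C\sqrt L]\le\tau^2\Omega_k$.

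(ii) Pass to the coordinates (\ref{GW}) in (\ref{exact}), and put $y=R+w/\theta$. This gives
\begin{equation}
\Pi_k(b)=\Omega_k\,Z\,\frac{\sqrt{(1-\nu)L}}h\,f_k(z_k).
\label{fk}
\end{equation}
Here $f_k$ is the density of the sum of $k-1$ centred blocks and an independent remainder. The remainder contains the other pieces, the last centring term, and $(0,w)$ with $w$ a unit exponential. It has bounded exponential moments.

Let $\chi$ be the characteristic function of a centred block. By Lemma 1(ii), the covariance tends to ${\rm diag}(1,3/2)$ and the third moments are bounded. So $|\chi(\zeta)|\le e^{-c|\zeta|^2}$ near the origin. The limit law is absolutely continuous, so $|\chi|\le1-c$ on each compact set that avoids the origin. At infinity Lemma 1(iii) applies, and $|\chi|^9$ is uniformly integrable. Fourier inversion and dominated convergence now give, uniformly in $z$,
\[
kf_k(z)=\frac1{\pi\sqrt6}\,e^{-z_1^2/2k-z_2^2/3k}+o(1).
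\]

For the upper bound, split the sum into two independent parts with about $k/2$ blocks each. Each part has density at most $C/k$. If they add up to $z$, one of them has modulus at least $|z|/2$. Bernstein's inequality bounds the probability of this by $Ce^{-c\min(|z|^2/k,|z|)}$. Finally, $Z/h\sim\omega(L)/L$.

(iii) The difference is given by (\ref{fk}), with $f_k$ restricted to the event that some positive step has age in $(b',b]$. This event depends only on the gaps and the unfinished step. Each of these at most $k+2$ pieces contains such a step with probability at most $C\tau b'^{-\alpha}e^{\theta b^\nu}$. The first nine long steps are independent of these pieces, and their sum has density at most $C$. $\square$

\section*{Supplementary Information}

\subsubsection*{Proof of Theorem 1}

Only the first $n=\lfloor T\rfloor+1$ steps can have started by time $T$. Fix a small $\epsilon$ with $\epsilon^\nu<\delta/4$, and call a step \emph{big} if $t_i>\epsilon T$. Let $Y$ be the contribution of the other steps to $X(T)$. Up to an unfinished step of length at most $(\epsilon T)^\nu$, $Y$ is a value of the martingale $\sum_{i\le j}\sigma_it_i^\nu\mathbf 1\{t_i\le\epsilon T\}$, $j\le n$.

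Take $1<q<\min(\alpha,2\nu)$ and $\theta=(q-1)\ln T/[2(\epsilon T)^\nu]$. Then
\[
\E\cosh(\theta t^\nu\mathbf 1\{t\le\epsilon T\})\le1+C\theta^2T^{(q-1)/2}T^{2\nu-q}=1+o(1/T).
\]
Doob's inequality, applied to each coordinate, gives
\[
\Prob(|Y|>\delta T^\nu/2)\le CT^{-(q-1)\delta/(8\sqrt d\,\epsilon^\nu)}.
\]
For small $\epsilon$ this is $o(T^{-k(\alpha-1)})$.

If $|Y|\le\delta T^\nu/2$ and fewer than $k$ steps are big, then $f=0$ by (\ref{reach}). More than $k$ of the first $n$ steps are big with probability $O(T^{-(k+1)(\alpha-1)})$. Exactly $k$ are big with probability asymptotic to $(\epsilon^{-\alpha}T^{1-\alpha})^k/k!$.

Condition on this last event. The indices of the big steps form a uniform $k$-subset. Their durations divided by $T$ are independent, with law $\epsilon^\alpha\lambda_0$ on $(\epsilon,\infty)$. The other steps are independent and conditioned on $t\le\epsilon T$.

By the law of large numbers, the total durations of the small steps that precede each big step, divided by $T$, converge in law to an ordered uniform sample $w_1<\dots<w_k$ from $(0,\mu)$. Moreover $Y/T^\nu\to0$ in probability. Indeed, the martingale has variance $O(T^{1+2\nu-q})$, so Kolmogorov's inequality applies, and the longest small step is $o(T)$ in probability.

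The function $g$ is continuous and homogeneous of degree $\nu$. So $X(T)/T^\nu$ converges in conditional law to the sum in (\ref{T1}). Multiplying the factors gives (\ref{T1}), with the domain $w_k<\mu$, $u_j>\epsilon$. By (\ref{reach}), the integrand vanishes unless each of the $k$ terms has modulus larger than $\delta$. This forces $w_k<1$ and $u_j^\nu>\delta$. The two domains therefore give the same finite integral. $\square$

In $d=1$ the limit measure has no atoms. The sum is strictly monotone in the age of the last jump if that jump is running, and in its duration otherwise. So $f$ may be replaced by the indicator of $(x,\infty)$. For $x>x_{k-1}$ all signs must be positive, and integrating over the $w_j$ gives (\ref{Phi}). Ages close to $1/k$ show that $\Phi_k(x)>0$ for $x<x_k$.

Near $x_k$, the deficit from the maximal displacement is, to leading order, the sum of two parts. One is a positive definite quadratic form in the $k-1$ differences between the ages. The other is a positive linear form in the $k$ waiting intervals before the jumps, and in at most one further nonnegative variable. This variable is the final waiting interval for a completed last jump, and $u_k-a$ for a running jump with $\eta>\nu$. It is absent for a running jump with $\eta=\nu$. Scaling gives the exponents $(k-1)/2+k+1$ and $(k-1)/2+k$.

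\subsubsection*{Proof of Theorem 2}

\emph{Too few jumps.} For an admissible triple with $h=\tau$ we have $sT-\theta R=-\beta L\kappa$. By (\ref{rho}),
\begin{equation}
\Omega_j\le(2C_0\tau^{1-\alpha}L^{-3/2})^j\,e^{\beta L(j-\kappa)} .
\label{Om}
\end{equation}
Take $b=\epsilon\tau$ and $L=\bar L:=K\ln\tau$, with $\beta K\ge6\alpha$. Then $\rho\ge2$, and Lemma 2(i) gives
\begin{equation}
\Prob(N\le j,\,X(T)>R)\le2\tau^2(2C_0\tau^{1-\alpha}\bar L^{-3/2})^j\,\tau^{\beta K(j-\kappa)} .
\label{few}
\end{equation}
In particular, $N<\kappa/2$ contributes at most $2\tau^{2-3\alpha\kappa}$. The main terms found below equal $\tau^{-(\alpha-1)\kappa(1+o(1))}$, which is (\ref{T2c}). So this contribution is negligible.

\medskip
\emph{Part (b).} Take $b=\epsilon\tau$, so that the left side of (\ref{root}) is $A+B=1+(1-A)(\rho-1)$. We first locate the saddle point. Lemma 1 does not involve $\kappa$, so for small $\theta$ we may apply it with $\tau=h=(L/\nu\theta)^{1/\nu}$.

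At fixed $\theta$, $s=L/h$ is monotone in $L$. For small fixed $\delta>0$, (\ref{rho}) shows that $\rho\to\infty$ when $\beta L=(\alpha-1+\delta)\ln h$, and $\rho\to0$ when $\beta L=(\alpha-1-\delta)\ln h$. Hence the root $s(\theta)$ has $\rho=1$ and $\beta L\sim(\alpha-1)\ln h$.

The function $s$ is smooth and strictly convex, with $s'=\E_\Q[\sigma t^\nu]/\E_\Q t$. By Wald's identity, a block has mean age $D=\E_\Q t/B$ and mean displacement $s'D$. Lemma 1(ii) gives $D\sim h$ and $(\theta s'-s)D=\beta L-3/2+o(1)$. Therefore $s'\sim h^{\nu-1}$.

It follows that $s'(\theta)=R/T=\tau^{\nu-1}$ has a solution, with $h\sim\tau$ and $\beta L\sim\Lambda$. This triple is admissible. For every $k$ we have $\Omega_k=e^{-TI(R/T)}$, and $TI(R/T)\sim\kappa\Lambda$.

Put $k'=T/D\sim\kappa$. The pair $(T,R)$ is exactly $k'$ times the mean age and displacement of a block. Hence
\[
z_k=(k'-k)\Big(\sqrt{(1-\nu)L}\,\frac Dh,\ (s-\theta s')D\Big)=(k'-k)\big(O(\sqrt\Lambda),\,-\Lambda(1+o(1))\big).
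\]
Let $\varsigma=\sqrt\kappa/\Lambda$, which is bounded below, and fix $M$. For $|k-k'|\le M\varsigma$, Lemma 2(ii) gives $\varphi_k=e^{-(k-k')^2/3\varsigma^2}+o(1)$. For the other $k\ge\kappa/2$ it gives $\varphi_k\le Ce^{-c(k-k')^2/\varsigma^2}+Ce^{-c\Lambda|k-k'|}$. These terms sum to $\varsigma$ times a quantity that vanishes as $M\to\infty$. The full Gaussian sum is at least $c\varsigma$. By Poisson summation,
\[
\sum_{k\ge\kappa/2}\frac{\varphi_k}k\sim\frac1\kappa\sum_{k\in\mathbb Z}e^{-(k-k')^2/3\varsigma^2}
=\frac{\sqrt{3\pi}\,\varsigma}\kappa\sum_{j\in\mathbb Z}e^{-3\pi^2j^2\varsigma^2}\cos(2\pi jk').
\]
With $L\sim\Lambda/\beta$, this is (\ref{T2b}) with $k'$ in place of $k_*$.

Ordinary steps with $t>\tau/2$ have weight $O(\tau^{-\alpha})$. Long steps with $t\le\tau/2$ have weight $O(e^{-cL}B)$. Since $B\sim\mu L/\tau$, we get $k_*-k'=O(\kappa\tau^{-c})$. The theta function is bounded below, and its derivative in $k'$ is $O(e^{-c\varsigma^2})$. Replacing $k'$ by $k_*$ thus changes it by $O(\Lambda^2\tau^{-c})=o(1)$.

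\medskip
\emph{Part (a), step 1: a single term.} For $0<k-\kappa\le\kappa$,
\begin{equation}
\beta L_k=\frac{3\kappa}{2(k-\kappa)}+O(1).
\label{Lk}
\end{equation}
The definition of $n$ then gives $c\min(\kappa,\Lambda)\le\beta L_{n+1}\le\Lambda+O(1)$ and $\beta L_n\ge\Lambda-O(1)$. So $k/L_k^2\to0$ for $k=n$ and $k=n+1$.

Let $k$ be one of these two values, with $L=L_k\le\tau^\gamma$. Take $h=T/[k(1+m/L)]$ and any admissible $b$. Since $L[1-(\kappa/k)^{1-\nu}]=3\nu/2$,
\begin{align*}
sT-\theta R+k\beta L&=kL\,\psi(1+m/L)+\tfrac32k(1+m/L)^\nu\\
&=k\Big[\frac32+\frac{3\nu m+(1-\nu)m^2}{2L}+O(L^{-2})\Big].
\end{align*}
With Lemma 1(ii), this gives $z_k=O(k/L)=o(\sqrt k)$.

Now insert (\ref{rho}) into $\Omega_k$. The errors $kL^{-2}$ and $k\tau^{-\gamma}$ tend to zero. The coefficient of $k/L$ in the exponent is
\[
c_1+(\alpha-1+\tfrac32\nu)m+\tfrac12(1-\nu)m^2=c_1-\tfrac12(1-\nu)m^2=c_* .
\]
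By Lemma 2(ii),
\begin{equation}
\Pi_k(b)\sim V_k .
\label{single}
\end{equation}

For $j\ne k$ we have $|z_j|\ge\beta L|j-k|/2$ and $|j-k|/j\ge1/(k+1)$. With the same triple, Lemma 2(ii) gives, for $j\ge\kappa/2$,
\begin{equation}
\Pi_j(b)\le CV_k\,\rho^{j-k}e^{-\Xi|j-k|},\qquad \Xi=c\min(L^2/k,L)\to\infty .
\label{nb}
\end{equation}

\emph{Step 2: the terms $N\ge n+1$.} For $k=n+1$ the choice $b=\epsilon\tau$ is admissible. The function $\tau^{1-\alpha}L^{-3/2}e^{\beta L}$ increases with $L$ for large $L$, and it is of order one at $\beta L=\Lambda$. So $\rho\le C$. By (\ref{single}) and (\ref{nb}),
\[
\Prob(N\ge n+1,\,X(T)>R)\sim V_{n+1}.
\]
From (\ref{Vk}) we have $V_{n+1}=\tau^{-(\alpha-1)\kappa(1+o(1))}$, $V_n\le(C\tau^{1-\alpha})^n$, and
\begin{equation}
V_{n+1}\ge c^n\,\tau^{-(\alpha-1)(n+1)}L_{n+1}^{-3n/2-2}.
\label{low}
\end{equation}
It remains to prove that
\begin{equation}
\Prob(N\le n,\,X(T)>R)=V_n(1+o(1))+o(V_{n+1}).
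\label{goal}
\end{equation}
If $L_n\le\bar L$, then $b=\epsilon\tau$ is admissible for $k=n$, and $\rho\ge c$. In that case (\ref{goal}) follows from (\ref{few}), (\ref{single}) and (\ref{nb}).

\emph{Step 3: the case $L_n>\bar L$.} Let $\Delta=n-\kappa$ and $\Delta_*=3\kappa/2\Lambda$, so that $\Delta>\Delta_*-1$. By (\ref{Lk}), $\Delta\le2\kappa/\beta\bar L\le\Delta_*/4$. Hence $\Delta<1/3$ and $n\le\alpha\ln\tau$.

From here on, constants raised to a power proportional to $n$ depend only on $\alpha,\nu,\eta$. The other constants are absorbed into $2^n$. Let $j\in\{n-1,n\}$ with $j\le\kappa-1/2$. By (\ref{few}) and (\ref{low}),
\[
\frac{\Prob(N\le j,\,X(T)>R)}{V_{n+1}}\le C^n\,\tau^{2\alpha-\beta K/2}\,\bar L^4 .
\]
This tends to zero if $K$ is large, since $n\le\alpha\ln\tau$. It disposes of $N\le n-1$ in all cases. It also proves (\ref{goal}) when $\Delta\le-1/2$.

We are left with $N=n$ and $\Delta>-1/2$, where $R$ may be very close to a front. Now $L_{n+1}\le Cn$, so that
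\begin{equation}
V_{n+1}\ge c^n(\tau^{1-\alpha}n^{-3/2})^{n+1}.
\label{low2}
\end{equation}
We must show that jumps of intermediate size do not matter. Put $\hat L=\min(L_n,\tau^\gamma)$ and $b_L=\tau L^{-1/\nu}$. Fix a large $M$, and assume $K\ge\alpha M$, so that $Mn\le\bar L<\hat L$. For $h=\tau$ and $L\le\hat L$ we have $\beta L\Delta\le2\kappa$. So (\ref{Om}) gives
\begin{equation}
\Omega_n\le(C\tau^{1-\alpha}L^{-3/2})^n .
\label{Omn}
\end{equation}

We lower $b$ from $\epsilon\tau$ to $b_{\hat L}$ in stages, and apply Lemma 2(iii) with $h=\tau$ at each stage.
\begin{itemize}
\item The first stage goes from $\epsilon\tau$ to $b_{Mn}$ and uses $L=Mn$. Here $e^{\theta b^\nu}\le e^n$.
\item The other stages go from $b_L$ to $b_{\min(2L,\hat L)}$, for $L=Mn,2Mn,4Mn,\dots$ below $\hat L$. Here $\theta b^\nu=1/\nu$.
\end{itemize}
At every stage $b'^{-\alpha}\le\tau^{-\alpha}(2L)^{2\alpha}$. By (\ref{low2}) and (\ref{Omn}), each stage changes $\Pi_n$ by at most $V_{n+1}(Cn/L)^{3n/2}L^{2\alpha+3}$. Summing over the stages,
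\[
\Pi_n(\epsilon\tau)-\Pi_n(b_{\hat L})\le4V_{n+1}(C/M)^{3n/2}(Mn)^{2\alpha+3}=o(V_{n+1}),
\]
provided $M>2C$. The constants are chosen in the order $M$, $K$, $\epsilon$.

If $L_n\le\tau^\gamma$, then $\Pi_n(b_{\hat L})\sim V_n$ by (\ref{single}). Otherwise, Lemma 2(i), (\ref{Omn}) and (\ref{Vk}) bound both $\Pi_n(b_{\hat L})$ and $V_n$ by $\tau^2(C\tau^{1-\alpha-3\gamma/2})^n$. This is $o(V_{n+1})$ by (\ref{low2}), because $n\to\infty$ and $n\le\alpha\ln\tau$. In both cases (\ref{goal}) holds. $\square$

\subsubsection*{Proof of Theorem 3}

We first show that $s(\theta)\sim s_0\theta^p$ as $\theta\to0$. Put $s=\zeta\theta^p$ with $\zeta>0$ fixed. Since $p\le1/\nu$, we have $\theta t^\nu\le C(st)^\nu$, and so $e^{\theta t^\nu-st/2}\le C$.

In cases (i) and (ii), $\E t^{2\nu}$ is finite. Dominated convergence gives $\E[(\cosh(\theta t^\nu)-1)e^{-st}]\sim\theta^2\E t^{2\nu}/2$. On the other hand, $1-\E e^{-st}$ is asymptotic to $\mu s$ in case (i), and to $\Gamma(1-\alpha)s^\alpha$ in case (ii). In case (iii), the substitution $t=\theta^{-1/\nu}u$ gives
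\[
\theta^{-\alpha/\nu}\big(\E[\cosh(\theta t^\nu)e^{-st}]-1\big)\to\int_0^\infty[\cosh(u^\nu)e^{-\zeta u}-1]\lambda_0(du).
\]
This integral converges because $\alpha<\min(1,2\nu)$, and it decreases strictly in $\zeta$ from $+\infty$ to $-\infty$. In every case the left side of (\ref{root}) is eventually above one for $\zeta<s_0$, and below one for $\zeta>s_0$. The claim follows.

Next let $\theta\to0$ and $sT\to\infty$, with $s=s(\theta)$. We show that $\ln\E e^{\theta X(T)}\sim sT$. Let $U$ be the renewal measure of the durations under $\Q$. Then
\[
\E e^{\theta X(T)}=e^{sT}\int_{[0,T]}U(du)\,H(T-u),\qquad H(a)=e^{-sa}\,\E[\cosh(\theta g(t,a));\,t>a].
\]
For $a\ge1$ we have $H(a)\le a^{-\alpha}e^{-sa}\cosh(\theta a^\nu)$. The inequality $(1+u/a)^{-1-\alpha}\ge e^{-(1+\alpha)u/a}$ gives
\[
\Q(t>a)\ge\frac{\alpha}{1+\alpha+sa}\,a^{-\alpha}e^{-sa}\cosh(\theta a^\nu).
\]
Hence $H(a)\le C(1+sa)\Q(t>a)$, which also holds for $a<1$. Since $\int_{[0,T]}U(du)\,\Q(t>T-u)=1$, we obtain $\E e^{\theta X(T)}\le C(1+sT)e^{sT}$.

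For the lower bound, let $S$ be the first renewal time after $(1-\delta)T$. Averaging over the signs turns $e^{\theta X(T)}$ into a product of hyperbolic cosines. On the event $S\le T$ we drop the factors that come after $S$. This gives
\[
\E e^{\theta X(T)}\ge\E_\Q[e^{sS};S\le T]\ge e^{(1-\delta)sT}\,\Q(S\le T).
\]
Lorden's inequality \cite{Lorden} states that the mean overshoot of any level is at most $\E_\Q t^2/\E_\Q t$. Here
\[
\E_\Q t^2\le\frac Cs\,\E[te^{-st/4}]\le\frac Cs\,\E[te^{-st}]\le\frac Cs\,\E_\Q t ,
\]
where the middle step uses regular variation. By Markov's inequality, $\Q(S>T)\le C/(\delta sT)\to0$. Since $\delta$ is arbitrary, $\ln\E e^{\theta X(T)}\sim sT$.

Finally, put $\vartheta=(R/T)^{1/(p-1)}\to0$ and $a_T=\vartheta R=T\vartheta^p=(R/\ell(T))^{p/(p-1)}\to\infty$. By the above and by symmetry, for every real $\zeta$,
\[
a_T^{-1}\ln\E e^{\zeta a_TX(T)/R}\to s_0|\zeta|^p .
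\]
The limit is finite and differentiable. The G\"artner--Ellis theorem \cite{DZ} gives
\[
a_T^{-1}\ln\bar P(R,T)\to-\sup_\zeta\,(\zeta-s_0|\zeta|^p)=-(p-1)s_0\,(ps_0)^{-p/(p-1)} .\qquad\square
\]

\end{document}
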